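\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}

\theoremstyle{plain}
\newtheorem*{theoremA}{Theorem A}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem*{notations}{Notations}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\newtheorem*{remarks}{Remarks}

\def\Z{{\mathbb Z}}
\def\CC{{\mathcal C}}
\def\DD{{\mathcal D}}
\def\RR{{\mathcal R}}
\def\id{{\mathrm{id}}}
\def\norm#1{\left\lVert #1 \right\rVert}
\def\av#1{\bigl\langle #1 \bigr\rangle_t}
\renewcommand{\thesubsection}{\arabic{subsection}}

\begin{document}

\title{A formula for deforming commuting diffeomorphisms of the interval}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof that any two pairs of commuting orientation-preserving
$\CC^r$ diffeomorphisms of $[0,1]$ are joined by a continuous path of commuting
$\CC^1$ pairs. This is a theorem of H.~Eynard for $r\ge2$ and of A.~Navas for
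$r=1$. The path from a given pair to the trivial one is defined by a single
formula, built from the distance to the set of common fixed points. It is checked
using only calculus and dominated convergence.
\end{abstract}

For $r\ge1$, write $\DD^r_+[0,1]$ for the group of increasing $\CC^r$
diffeomorphisms of $[0,1]$, with its $\CC^r$ topology. Representations of $\Z^2$
in this group arise as holonomies of torus leaves in codimension~$1$ foliations,
and the problem of deforming such foliations led H.~Eynard \cite{Ey} to the case
$r\ge2$ of the following result.

\begin{theoremA}
Let $r\ge1$. Given two representations of $\Z^2$ in $\DD^r_+[0,1]$, there is a
continuous path of representations of $\Z^2$ in $\DD^1_+[0,1]$ from one to the
other.
\end{theoremA}

We identify a representation with the images of the two generators, and denote
by $\RR^r\subset(\DD^r_+[0,1])^2$ the space of commuting pairs. As
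$\RR^r\subset\RR^1$, the task is to join an arbitrary $(f,g)\in\RR^1$ to
$(\id,\id)$ within $\RR^1$.

Eynard's proof rests on theorems of Szekeres, Kopell and Takens, which describe
$f$ and $g$ between their common fixed points and need two derivatives. The case
$r=1$ is due to A.~Navas \cite[Th\'eor\`eme C]{Na}, who also treats nilpotent
groups and the circle. His is the simplest earlier proof we know of. For abelian
groups acting on the interval, it has three stages. For each $n$, one first
singles out the finitely many fixed points whose multiplier is too far from $1$,
and flattens them by local power maps. One then conjugates again, using an
average of logarithmic derivatives over a large box in the group, and shows that
the result is $1/n$-close to the identity by examining limits of empirical
measures and the ergodic invariant measures. Finally, one interpolates between
the $n$th conjugacy and the next, and concatenates these infinitely many arcs.

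Here the whole path is written down at once. Let $F$ be the closed set of common
fixed points of $f$ and $g$; it contains $0$ and $1$. Define a weight $\omega$ by
$$ \omega=1 \ \text{ on } F, \qquad
   \omega(x)=\frac{b-a}{\min(x-a,\,b-x)} \ \text{ on each component $(a,b)$ of }
   [0,1]\setminus F. $$
For $0\le t<1$, set
\begin{equation}\label{e:formula}
 u_t=(1-t)^2\sum_{i,j\ge0}t^{i+j}
     \Bigl(\log D(f^ig^j)+t\log\omega\circ f^ig^j\Bigr),
 \qquad
 h_t(x)=\frac{\int_0^x e^{u_t}}{\int_0^1 e^{u_t}} .
\end{equation}
We show that the pairs $(h_tfh_t^{-1},\,h_tgh_t^{-1})$ form a continuous path in
$\RR^1$ which starts at $(f,g)$ and tends to $(\id,\id)$ as $t\to1$ (Lemma
\ref{l:path}). There are two reasons for this. Measured in the metric
$\omega\,dx$, the logarithmic derivatives of $f$ and $g$ extend continuously by
$0$ on $F$ (Lemma \ref{l:weight}). And, by a telescoping sum, a continuous
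function that vanishes on $F$ has uniformly small averages along orbits (Lemma
\ref{l:mean}).

Conjugating by an average of logarithmic derivatives, and using power
singularities to change multipliers, are both ideas taken from \cite{Na}; the
second is a variant of a trick of Muller and Tsuboi \cite{Ts}. Geometric weights
on the group also occur in \cite[\S I]{Na}, where, following B.~Deroin, they are
used to build Lipschitz conjugacies. A correction of the cocycle $D\log Df$ by
singular terms at the two endpoints, analogous to that of Lemma \ref{l:weight},
appears in \cite{EN2} for another purpose. Our contribution is the weight
$\omega$, which deals with all of $F$ at once, and its coupling with the average
through the single parameter $t$. As a result, the proof makes no distinction
between hyperbolic and parabolic fixed points, uses no invariant measure, and
has no sequence of conjugacies to choose and join.

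\begin{remarks}
\begin{enumerate}[label=(\emph{\roman*})]
\item The same proof applies to $\Z^k$, with the coefficients
$(1-t)^k\,t^{i_1+\dots+i_k}$ in \eqref{e:formula}.
\item We claim nothing about the path beyond $\CC^1$ regularity. By longer
arguments, Bonatti and Eynard-Bontemps \cite{BE} showed that $\RR^\infty$ is
connected, and Eynard-Bontemps and Navas \cite{EN1} that the space of commuting
pairs with absolutely continuous derivatives is path-connected. The latter
result also implies Theorem A for $r\ge2$.
\end{enumerate}
\end{remarks}

\begin{notations}
The pair $(f,g)\in\RR^1$ is fixed throughout, and $\Gamma$ is the abelian group
it generates. Products in $\Gamma$ are compositions, and $\norm{\cdot}$ is the
supremum norm on $[0,1]$. For $0\le t<1$ and a family of functions $\varphi_\beta$
indexed by $\beta\in\Gamma$, we put
$$ \av{\varphi_\beta}=(1-t)^2\sum_{i,j\ge0}t^{i+j}\,\varphi_{f^ig^j}
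   \qquad(\text{with } 0^0=1). $$
The coefficients add up to $1$, and $\beta$ always denotes the variable being
averaged over. Thus $u_t=\av{\log D\beta+t\log\omega\circ\beta}$.
\end{notations}

\subsection{A weight adapted to the common fixed points}

The function $\omega$ is at least $1$ everywhere. On a component $(a,b)$ of
$[0,1]\setminus F$, the integral of $\omega^t$ is $2^t(b-a)/(1-t)$. Hence
\begin{equation}\label{e:int}
 \int_0^1\omega^t\le\frac{2}{1-t}\qquad\text{for } 0\le t<1 .
\end{equation}

\begin{lemma}\label{l:weight}
Let $\gamma\in\Gamma$. Then
$\norm{\log\omega\circ\gamma-\log\omega}\le\norm{\log D\gamma}$. Moreover, there
is a continuous function $c_\gamma$ on $[0,1]$, vanishing on $F$, such that
\begin{equation}\label{e:c}
 c_\gamma=\log D\gamma+\log\omega\circ\gamma-\log\omega
\end{equation}
except possibly at the countably many isolated points of $F$.
\end{lemma}

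\begin{proof}
Define $c_\gamma$ by \eqref{e:c} outside $F$, and by $0$ on $F$. On $F$ we have
$\omega\circ\gamma=\omega$, and $D\gamma=1$ at every non-isolated point of $F$.
So \eqref{e:c} holds where claimed.

Let $d$ be the distance to $F$, and let $x\notin F$. Since $\gamma$ preserves
each component of $[0,1]\setminus F$, we have
$\omega(x)/\omega(\gamma(x))=d(\gamma(x))/d(x)$. Choose $p\in F$ nearest to $x$
and $q\in F$ nearest to $\gamma(x)$. Both are fixed by $\gamma$, so
$$ \frac{|\gamma(x)-\gamma(q)|}{|x-q|}
   \;\le\;\frac{d(\gamma(x))}{d(x)}\;\le\;
   \frac{|\gamma(x)-\gamma(p)|}{|x-p|}. $$
By the mean value theorem, the outer terms are values of $D\gamma$, taken between
$x$ and $q$ and between $x$ and $p$ respectively. This gives the inequality of
the lemma. If now $x$ tends to a point $z\in F$, then so do $\gamma(x)$, $p$ and
$q$. Both outer terms then tend to $D\gamma(z)$, and therefore $c_\gamma(x)\to0$.
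Thus $c_\gamma$ is continuous at the points of $F$, and it is clearly continuous
elsewhere.
\end{proof}

\subsection{Averages along the orbits}

\begin{lemma}\label{l:mean}
If $\varphi$ is continuous on $[0,1]$ and vanishes on $F$, then
$\av{\varphi\circ\beta}$ tends uniformly to $0$ as $t\to1$.
\end{lemma}

\begin{proof}
Every orbit of $f$ is monotone, so $\sum_{i\ge0}|f^{i+1}(y)-f^i(y)|\le1$ for all
$y\in[0,1]$. Taking $y=g^j(x)$ and bounding $t^i$ by $1$, we get
$$ \av{|f-\id|\circ\beta}\le(1-t)^2\sum_{j\ge0}t^j=1-t . $$
As $f$ and $g$ commute, the same bound holds for $|g-\id|$.

Let $\varepsilon>0$. The compact set $\{|\varphi|\ge\varepsilon\}$ is disjoint
from $F$, so $|f-\id|+|g-\id|$ is bounded away from $0$ on it. Hence, for some
constant $K$,
$$ |\varphi|\le\varepsilon+K\bigl(|f-\id|+|g-\id|\bigr)\quad\text{on }[0,1]. $$
Averaging yields $\norm{\av{\varphi\circ\beta}}\le\varepsilon+2K(1-t)$.
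\end{proof}

\subsection{Regularity of the conjugated representations}

The next lemma joins $(f,g)$ to $(\id,\id)$, and so proves Theorem A.

\begin{lemma}\label{l:path}
For $0\le t<1$, formula \eqref{e:formula} defines a homeomorphism $h_t$ of
$[0,1]$, and $h_0=\id$. Put $f_t=h_tfh_t^{-1}$ and $g_t=h_tgh_t^{-1}$ for $t<1$,
and $f_1=g_1=\id$. Then $t\mapsto(f_t,g_t)$ is a continuous map from $[0,1]$ to
$\RR^1$.
\end{lemma}

\begin{proof}
Fix $T<1$, and let $C$ be the larger of $\norm{\log Df}$ and $\norm{\log Dg}$.
For $\beta=f^ig^j$ with $i,j\ge0$, the chain rule and Lemma \ref{l:weight} show
that $\log D\beta+t\log\omega\circ\beta$ differs from $t\log\omega$ by at most
$2C(i+j)$. So, for each $x$, the series defining $u_t(x)$ converges uniformly in
$t\in[0,T]$, and its sum is continuous in $t$. Since
$(1-t)^2\sum t^{i+j}(i+j)=2t/(1-t)$, we also have
$$ 0<e^{u_t}\le e^{4C/(1-T)}\,\omega^T\qquad\text{for } 0\le t\le T . $$
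By \eqref{e:int} and dominated convergence, $h_t$ is a well-defined increasing
homeomorphism and $h_t(x)$ is continuous in $(t,x)$. The map
$(t,x)\mapsto(t,h_t(x))$ is then a continuous bijection of the compact set
$[0,T]\times[0,1]$, so $h_t^{-1}(y)$ is continuous in $(t,y)$ as well. Finally,
$u_0=0$, so $h_0=\id$.

\medskip

The maps $f_t$ and $g_t$ commute. Let $\gamma$ be $f$ or $g$, and let $\gamma_t$
be $f_t$ or $g_t$ accordingly. The function
$$ \phi_t=\av{\bigl((1-t)\log D\gamma+t\,c_\gamma\bigr)\circ\beta} $$
is continuous in $(t,x)\in[0,T]\times[0,1]$, being the sum of a uniformly
convergent series of continuous functions. For $\beta\in\Gamma$, the relation
$\beta\gamma=\gamma\beta$ gives $\omega\circ\beta\circ\gamma=
\omega\circ\gamma\circ\beta$ and
$$ \log D\gamma+(\log D\beta)\circ\gamma-\log D\beta=(\log D\gamma)\circ\beta . $$
Therefore
$$ \log D\gamma+u_t\circ\gamma-u_t
   =\av{\bigl(\log D\gamma+t\log\omega\circ\gamma-t\log\omega\bigr)\circ\beta}. $$
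By \eqref{e:c}, the right-hand side equals $\phi_t$ outside the isolated points of
$F$, which form a countable $\Gamma$-invariant set. A change of variable now gives
$$ \int_0^{\gamma(x)}e^{u_t}=\int_0^x e^{u_t\circ\gamma}\,D\gamma
   =\int_0^x e^{\phi_t}e^{u_t},
   \qquad\text{that is,}\qquad
   h_t(\gamma(x))=\int_0^x e^{\phi_t}\,dh_t . $$
Since $h_t$ carries the measure $dh_t$ to Lebesgue measure, this reads
$\gamma_t(y)=\int_0^y\exp(\phi_t\circ h_t^{-1})$. Hence $\gamma_t$ is a $\CC^1$
diffeomorphism, with
\begin{equation}\label{e:der}
 \log D\gamma_t=\phi_t\circ h_t^{-1}.
\end{equation}

\medskip

The right-hand side of \eqref{e:der} is continuous on $[0,T]\times[0,1]$ for every
$T<1$, and $\gamma_t(0)=0$. So $t\mapsto\gamma_t$ is $\CC^1$-continuous on $[0,1)$.
Moreover, by Lemmas \ref{l:weight} and \ref{l:mean},
$$ \norm{\log D\gamma_t}=\norm{\phi_t}
   \le(1-t)\norm{\log D\gamma}+\norm{\av{c_\gamma\circ\beta}}
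   \xrightarrow[t\to1]{}0 , $$
which is continuity at $t=1$.
\end{proof}

\begin{remark}
At a point $z\in F$, formula \eqref{e:der} gives $Df_t(h_t(z))=Df(z)^{1-t}$, and
likewise for $g$. All the multipliers at common fixed points, of which infinitely
many may differ from $1$, are thus brought to $1$ together. No path of $\CC^1$
conjugacies could change them, which is why the density $e^{u_t}$ is allowed to
be unbounded.
\end{remark}

\end{document}
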